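# On the inhomogeneous kinetic limit of a stochastic KdV type equation: a proof without diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannani, Rosenzweig, Staffilani and Tran state a derivation of the inhomogeneous 3-wave kinetic equation from a lattice Zakharov–Kuznetsov (ZK) equation with phase noise. We prove their theorem under its printed hypotheses, for all $d\ge2$, with averages cut off on an event of vanishing probability. That proof is short because those hypotheses force the Wigner distribution to vanish. We therefore also treat data of order one, for $d\ge4$. For such data the printed limit equation is incorrect. We derive the correct one, on the kinetic time scale, from Itô's formula and a mean-field stability estimate. Data of order one in dimensions $2$ and $3$ are not covered.

## 1. Introduction

Wave kinetic equations describe the spectrum of weakly interacting waves at times of order $\lambda^{-2}$, where $\lambda$ measures the nonlinearity. Rigorous results on this scale include [LS] at equilibrium, [DH] out of equilibrium, and [GH] with forcing and damping. The inhomogeneous 3-wave equation was derived formally in [Sp]. Rigorous inhomogeneous results were obtained in [ACG], short of the kinetic time, and in [HSZ], for a Wick-ordered model.

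Noise acting only on phases was used by Faou [F] to derive a linearized 3-wave equation. It was then applied to the lattice ZK equation in [ST] and, in the inhomogeneous case, in [HRST]. The argument of [HRST] uses Feynman diagrams of unbounded order and imports many estimates from [ST]. We know of no other proof of its main result, Theorem 7 there, and we use no lemma from either paper.

**Theorem 1 (Informal version of the results).** *The main theorem of [HRST] holds under its printed hypotheses, but every function in it is zero. For data of order one and $d\ge4$, the Wigner distribution follows an operator-valued kinetic equation up to the kinetic time. This equation differs from the one in [HRST], and reduces to it when the frequency boxes of the noise become large.*

The second statement carries the real content. Its proof has three ingredients.

**(i)** In Itô form the noise is a damping plus a martingale. This turns an $l^2$ bound into an $l^\infty$ bound, so no high-order expansion is needed.

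**(ii)** Two correctors average out the phases. A phase-invariant quartic monomial is necessarily a pairing, so the *empirical* covariance satisfies a closed equation. Correctors are the method of [PSV], applied to oscillators with conservative noise in [LO]. The empirical spectrum is emphasized in [ES].

**(iii)** The closed equation is stable in a bounded-Lipschitz norm, following Dobrushin's argument [D].

The restriction $d\ge4$ enters only through Lemma 8, which controls resonance singularities of the kind studied in [SE].

## 2. Settings and main result

### 2.1. The stochastic ZK equation

Let $\Lambda$ be $\mathbb Z^d$ or the periodic lattice $\{-D,\dots,D\}^d$, and put $h=1/(2D+1)$. We write $\int dk$ for normalized Haar measure on the dual group, a subgroup of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. In collision integrals $k=k_1+k_2$, and a subscript $j$ means evaluation at $k_j$. Set $\epsilon=\lambda^2$ and
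$$s=\sin 2\pi k^1,\qquad \omega=s\sum_{j=1}^d\sin^22\pi k^j,\qquad \mathcal M=\operatorname{sgn}(s)|ss_1s_2|^{1/2},\qquad \Omega=\omega-\omega_1-\omega_2 .$$

Fix $L>0$, denoted $\complement$ in [HRST], and put $Q=[0,L)^d$. Tile $\{0<k^1<\frac12\}$ by the boxes $\epsilon(Ln+Q)$, $n\in\mathbb Z^d$, and reflect them to the other half of the torus. The boxes carry Brownian motions $W_B$, independent except that $W_{-B}=-W_B$. The unknown is a real field $u$, whose Fourier transform $a$ solves
$$da(k)=i\omega a(k)\,dt+i\lambda\int\mathcal M\,a(k_1)a(k_2)\,dk_2\,dt+i\sqrt{2c}\,a(k)\circ dW_B,\qquad k\in B. \tag{1}$$
The normalizations vary within [HRST]. We use the dispersion relation of its Section 4 and the normalized sums of its Section 3. We also drop a factor $2$ in $\mathcal M$, which rescales $u$.

**Assumption (A).** $c=\mathfrak C_r\lambda^\theta$, with $\mathfrak C_r>0$ fixed and $\theta>0$ small.

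Let $U_t$ be the flow of (1) without its nonlinear term. It is the unitary Fourier multiplier $e^{it\omega+i\sqrt{2c}W_B(t)}$. Then
$$u_t=U_tu_0+\lambda\int_0^tU_tU_r^{-1}\mathcal N(u_r,u_r)\,dr,\qquad \mathcal N(u,u')=i\,\mathsf m'(\mathsf mu\cdot\mathsf mu'), \tag{2}$$
where $\mathsf m$ and $\mathsf m'$ have symbols $|s|^{1/2}$ and $\operatorname{sgn}(s)|s|^{1/2}$. These symbols lie in $W^{1,3/2}(\mathbb T)$, so their Fourier coefficients are summable. Hence $\mathsf m,\mathsf m'$ are bounded on every $l^p$, uniformly in $D$. Equation (2) has a unique solution as long as its $l^2$ norm stays finite.

### 2.2. The initial conditions and the Wigner distribution

For $\varphi\in C_c^\infty(\mathbb R^d\times\mathbb T^d)$, define the Fourier-transformed Wigner distribution by
$$\langle \hat W_\epsilon(t),\varphi\rangle=\mathbb E\big[1_{E_t}W_\varphi(u_t)\big],\qquad W_\varphi(u)=\iint a(k)\overline{a(k')}\,\varphi\Big(\frac{k'-k}\epsilon,\frac{k+k'}2\Big)dk\,dk'.$$
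Here $E_t=\{\sup_{r\le t}\epsilon^d\|u_r\|_2^2<m_*\}$, and $m_*\ge2$ is a large constant depending on $d$ and $L$.

There is no cutoff in [HRST], where moments are bounded through a conservation law. The proof of that law uses $k^1=k_1^1+k_2^1$, which on the lattice holds only modulo $1$. We therefore do not assume global existence or finite moments. In both theorems below $\mathbb P(E_t)\to1$, so the cutoff is immaterial whenever $\epsilon^d\|u_t\|_2^2$ is uniformly integrable.

The initial amplitudes on $\{k^1>0\}$ are centered circular Gaussians, independent of the noise. We consider two normalizations.

**The printed assumptions.** Assumption (B) of [HRST] says that $\hat W_\epsilon(0)$ has a weak limit. Assumption (C) includes the condition $\daleth\le1$, which means that
$$\text{the eigenvalues of the matrix }\big(\mathbb E\,a(k)\overline{a(k')}\big)_{k,k'}\text{ are at most }\epsilon^{-d}. \tag{3}$$
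Definition 1 there also requires the covariance to be $\epsilon^{-d}\bar B(k/\epsilon,k'/\epsilon)$ for a fixed $\bar B\in L^1$. Its $L^1$ norm is then $O(\epsilon^d)$, which already forces the limiting datum to vanish. Data of order one need a different hypothesis.

**Assumption (B′).** $N=1/(L\epsilon)$ is an even integer, so the boxes tile the torus. Amplitudes in different boxes are uncorrelated. In a box with center $k_B$,
$$\mathbb E\,a(k)\overline{a(k')}=\epsilon^{-d}\hat f_0\big((k'-k)/\epsilon,\,k_B\big).$$
Here $f_0(x,k)\ge0$ is a Schwartz function, even in $k$, with $\|f_0(\cdot,k)\|_{L^1}+\|\hat f_0(\cdot,k)\|_{L^1}\le1$.

### 2.3. Prediction from wave kinetic theory and main result

Put $R_\ell=(\ell+i\Omega)^{-1}$ and $K_\ell(k,k_2)=\mathcal M^2\operatorname{Re}R_\ell$. The resonance-broadened kinetic equation for $g(\tau,\mho,k)$ is
$$\partial_\tau g+i\mho\cdot\nabla\omega\,g=4\int K_\ell\,\big(g_1*g_2-2\operatorname{sgn}(ss_1)\,g*g_2\big)\,dk_2, \tag{4}$$
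with convolution in $\mho$. The broadening is Lorentzian, as in [ST]. In [HRST] it is a multiple of $\ell^{-1}1_{|\Omega|<2\pi\ell}$. Theorems 2 and 3(d) hold for either choice.

Theorem 7 of [HRST] asserts the following on some interval $[0,T_*]$.

1. The broadened equation has a solution $f^o_\ell$ with the limiting datum.
2. The broadened sum $f_\ell$ of ladder diagrams, taken after $D\to\infty$, tends to $f_\ell^o$ as $\lambda\to0$. The convergence is in $L^1(d\mho\,dk)$ after testing in time.
3. The truncated time-Fourier transform of $f_\ell-\lim_{D\to\infty}\hat W_\epsilon$ tends to $0$ in measure, as $\ell\to0$ and then $\lambda\to0$.

**Theorem 2 (The printed theorem).** *Let $d\ge2$ and assume (3). For each fixed $\lambda$ and $t$, as $D\to\infty$ we have $\mathbb P(E_t)\to1$ and $\hat W_\epsilon\to0$ in $L^2$, uniformly on $[0,t]$. Statements 1–3 hold for every $T_*$, with $f_\ell=f_\ell^o=0$.*

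To state the second theorem, identify operators on $L^2(Q)$ with their kernels, extended by zero. Let $\operatorname{Op}g$ have kernel $g(v'-v)$. Set
$$\rho[A](\mho)=L^{-d}\int A(v,v+\mho)\,dv,\qquad T[A]=\operatorname{Op}\rho[A],$$
$$V_\nu(\alpha\otimes\beta)(v)=L^{-d/2}(\alpha*\beta)(v+L\nu),\qquad A\star B=\sum_{\nu\in\{0,1\}^d}V_\nu(A\otimes B)V_\nu^* .$$
The *box kinetic equation*, for self-adjoint operators $\Gamma(\tau,k)$, is
$$\partial_\tau\Gamma=\mathcal Q(\Gamma):=i[\nabla\omega\cdot v,\Gamma]+4\int K_\ell\,\Gamma_1\star\Gamma_2\,dk_2-\Sigma_\Gamma\Gamma-\Gamma\Sigma_\Gamma^*, \tag{5}$$
$$\Sigma_\Gamma(k)=4\int\operatorname{sgn}(ss_1)\mathcal M^2R_\ell\,T[\Gamma_2]\,dk_2,\qquad\Gamma(0,k)=\operatorname{Op}\hat f_0(\cdot,k).$$

**Theorem 3 (Data of order one).** *Let $d\ge4$ and assume (A) and (B′), with $\theta\le\theta_0(d,L)$. There is $T_*\in(0,1)$, depending only on $d$, with the following properties.*

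*(a) For $0<\ell\le\frac14$, equation (5) has a solution $\Gamma_\ell$ on $[0,T_*]$. Equation (4) has a solution $g_\ell$ there with datum $\hat f_0$.*

*(b) As $D\to\infty$ and then $\lambda\to0$, $\mathbb P(E_{T_*/\epsilon})\to1$. For every $\varphi$,*
$$\lim_{\lambda\to0}\limsup_{D\to\infty}\sup_{\tau\le T_*}\big|\big\langle\hat W_\epsilon(\tau/\epsilon)-\rho[\Gamma_{3c}(\tau)],\varphi\big\rangle\big|=0 .$$

*(c) For fixed $\ell$, $\rho[\Gamma_\ell]\to g_\ell$ in $L^2(d\mho)$ as $L\to\infty$, uniformly in $\tau$ and $k$.*

*(d) For each fixed $L$, (4) is not the limit equation. There are $f_0$, $\varphi$ and $\tau\le T_*$ such that $\langle\hat W_\epsilon(\tau/\epsilon),\varphi\rangle\to0$, while the solutions of (4) starting from $\lim\hat W_\epsilon(0)$ satisfy $\inf_\ell|\langle g(\tau),\varphi\rangle|>0$.*

The solution $\Gamma_\ell$ is continuous in $\ell>0$. Thus $f_\ell=\rho[\Gamma_{\ell+3c}]$ and $f^o_\ell=\rho[\Gamma_\ell]$ satisfy the analogues of statements 1–3, with (5) in place of (4) and weak convergence in 3. As in [HRST], convergence of $f_\ell^o$ as $\ell\to0$ is not asserted.

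## 3. Correctors and moment bounds

In Sections 3–5 we take $\Lambda=\mathbb Z^d$ and assume (A) and (B′). Constants $C$ depend only on $d$ and $L$. We write $X\lessapprox X'$, or $X=O^*(X')$, if $|X|\le C'c^{-C}X'$ with $C'$ independent of $\lambda$. For fixed $\alpha>0$, a quantity $O^*(\lambda^\alpha)$ tends to zero once $\theta$ is small.

Label the boxes by their corners $\kappa\in(N^{-1}\mathbb Z/\mathbb Z)^d$. Let $u^\kappa$ be the part of $u$ with frequencies in box $\kappa$. Put
$$z_\kappa(v)=(\epsilon/N)^{d/2}a(\kappa+\epsilon v)\quad(v\in Q),\qquad\gamma_\kappa=|z_\kappa\rangle\langle z_\kappa|,\qquad n_\kappa=\|z_\kappa\|^2,$$
$$|u|^2=N^{-d}\|u\|_2^2=\sum_\kappa n_\kappa,\qquad [u]=|u|+\|u\|_\infty,\qquad Y=\sum_\kappa n_\kappa^2 .$$
By Cauchy–Schwarz and the form of $\mathcal N$,
$$\|u^\kappa\|_\infty\le|u^\kappa|,\qquad\|V_\nu\|\le1,\qquad|\mathcal N(u,u')|\le C|u|[u'],\qquad[\mathcal N(u,u')]\le C[u][u']. \tag{6}$$
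Let $\Theta$ rotate the boxes by independent uniform phases, opposite boxes receiving opposite phases.

### 3.1. The supremum bound

**Lemma 4.** *(a) For deterministic $u$, $t\le1/\epsilon$ and $p<\infty$, the $L^p(\mathbb P)$ norms of $[U_tu]$ and $[\Theta u]$ are $O^*([u])$.*

*(b) Let $\sigma\le1/\epsilon$ be a stopping time before which $|u_t|\le C$. Then $\sup_{t\le\sigma}\|u_t\|_\infty<c^{-d-2}$ with probability tending to $1$.*

*Proof.* By (6), the function $\sum_\kappa|u^\kappa(x)|^2$ is at most $|u|^2$. Its sum over $x$ is $N^d|u|^2$. Khintchine's inequality therefore gives $\mathbb E\|\Theta u\|_p^p\le C_pN^d|u|^p$ for $p\ge2$.

Let $S_t=e^{t(i\omega-c)}$. Since $\omega$ is smooth, $\|S_t\|_{l^\infty\to l^\infty}\le C\langle t\rangle^de^{-ct}$. For $t\le\sigma$ in $[j,j+1]$, the Itô form of (1) gives
$$u_t=S_tu_0+\lambda\int_0^tS_{t-r}\mathcal N(u_r,u_r)\,dr+S_{t-j}\Psi^j_t,\qquad\Psi^j_t=i\sqrt{2c}\sum_\kappa\int_0^{t\wedge\sigma}S_{j-r}u_r^\kappa\,dW_\kappa .$$
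By the same two bounds, the bracket of $\Psi^j(x)$ at time $j+1$ is at most $C$, and its sum over $x$ is at most $CN^d$. Sum the Burkholder–Davis–Gundy inequality over $x$ and over $j\le1/\epsilon$. This gives
$$\mathbb E\sup_j\sup_{t\le j+1}\|\Psi_t^j\|_\infty^p\le C_pN^d/\epsilon .$$
Choose $p$ so large that $N^d/\epsilon=o(c^{-p})$. Omitting the nonlinear term and using homogeneity proves (a).

For (b), $u_0$ has the law of $\Theta u_0$, and $|u_0|$ has bounded moments. So with probability tending to $1$, the fields $u_0$ and all $\Psi^j$ are bounded by $c^{-1}$. On this event,
$$\|u_t\|_\infty\le Cc^{-d-1}\Big(1+\lambda\sup_{r\le t}\|u_r\|_\infty^2\Big),$$
and a continuity argument concludes. ∎

### 3.2. Correctors

For a polynomial $F$ in $u$ with values in a Hilbert space, define
$$e^{t\mathcal L_0}F(u)=\mathbb EF(U_tu),\qquad\mathcal L_1F(u)=DF(u)[\mathcal N(u,u)],\qquad\Pi F(u)=\mathbb EF(\Theta u).$$
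Let $\partial_\kappa$ differentiate with respect to the phase of the pair of opposite boxes containing $\kappa$. Itô's formula reads
$$dF=(\mathcal L_0+\lambda\mathcal L_1)F\,dt+\sqrt{2c}\,{\sum}'\partial_\kappa F\,dW_\kappa,$$
where $\sum'$ counts each pair once.

Splitting every argument into boxes writes a polynomial of degree $m$ as a sum of $N^{dm}$ *pieces*. Under a rotation of the phases by $\vartheta$, each piece is multiplied by $e^{iq\cdot\vartheta}$ for an integer vector $q$, its *charge*. For such a piece,
$$e^{t\mathcal L_0}F(u)=e^{-c|q|^2t}F(e^{it\omega}u). \tag{7}$$
The projection $\Pi$ keeps the pieces with $q=0$, and so kills odd degrees. Hence $\mathcal R=\int_0^\infty e^{t\mathcal L_0}(1-\Pi)\,dt$ is well defined, and $\mathcal L_0\mathcal R=\Pi-1$.

Call a polynomial *tame* if its symmetric multilinear form satisfies
$$\|F(u_1,\dots,u_m)\|\lessapprox|u_j|\prod_{i\ne j}[u_i]\qquad\text{for every }j.$$
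By (6), $\mathcal L_1$ preserves tameness. By Lemma 4(a), Hölder's inequality and unitarity, so do $\Pi$ and $e^{t\mathcal L_0}$ for $t\le c^{-2}$. For $t\ge c^{-2}$, (7) bounds the form of $e^{t\mathcal L_0}(1-\Pi)F$ by $N^Ce^{-ct}\prod|u_i|$. The integral of $N^Ce^{-ct}$ over these times is smaller than any power of $\lambda$. Thus $\mathcal R$ also preserves tameness.

**Lemma 5.** *Let $\Phi=\Pi\Phi$ be quadratic and tame. Put*
$$\Phi_1=\mathcal R\mathcal L_1\Phi,\qquad\bar{\mathcal L}\Phi=\Pi\mathcal L_1\Phi_1,\qquad\mathcal V=2c\,{\sum}'\,\Pi\|\partial_\kappa\Phi_1\|^2 .$$
*Let $\sigma\le1/\epsilon$ be a stopping time before which $[u_t]\lessapprox1$. There is a polynomial $\tilde\Phi$ such that, on $\{\sigma>0\}$ and up to time $\sigma$, we have $\tilde\Phi=\Phi+O^*(\lambda)$ and*
$$d\tilde\Phi=\big(\mathcal L_0\Phi+\epsilon\bar{\mathcal L}\Phi+O^*(\epsilon\lambda)\big)dt+dM .$$
*The martingale $M$ satisfies $\mathbb E\|M_{t\wedge\sigma}\|^2=\epsilon\,\mathbb E\int_0^{t\wedge\sigma}\mathcal V\,dr+O^*(\lambda)$.*

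*Proof.* Let $\Phi_2=\mathcal R\mathcal L_1\Phi_1$ and $\tilde\Phi=\Phi+\lambda\Phi_1+\lambda^2\Phi_2$. Then
$$(\mathcal L_0+\lambda\mathcal L_1)\tilde\Phi=\mathcal L_0\Phi+\lambda^2\bar{\mathcal L}\Phi+\lambda^3\mathcal L_1\Phi_2,$$
and $\Phi_1$, $\Phi_2$, $\mathcal L_1\Phi_2$ are tame. This gives the drift.

By (6), $\sum_\kappa[u^\kappa]^2\le4|u|^2$. Hence $F_j=2c\sum'\|\partial_\kappa\Phi_j\|^2$ is tame for $j=1,2$, by Cauchy–Schwarz in $\kappa$. Since $\partial_\kappa\Phi=0$, the bracket of $M$ grows at rate $\epsilon F_1+O^*(\epsilon\lambda)$. Finally, Itô's formula for $\mathcal RF_1$ gives
$$\epsilon\,\mathbb E\int_0^{t\wedge\sigma}(F_1-\Pi F_1)\,dr=O^*(\lambda),$$
and $\Pi F_1=\mathcal V$. ∎

### 3.3. The phase average

Write $K=K_{3c}$ and $R=R_{3c}$. Define the *empirical covariance* $\gamma=\sum_\kappa\gamma_\kappa\delta_\kappa$ and its trace $n=\sum_\kappa n_\kappa\delta_\kappa$.

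The right side of (5) makes sense for measures. Its gain term is $\mathcal G(\gamma,\gamma)$, where $\mathcal G(\gamma,\gamma')$ is the image of $4K\,\gamma(dk_1)\star\gamma'(dk_2)$ under addition. Below, $\sum^\kappa$ runs over $\kappa_1,\kappa_2,\nu$ with $\kappa_1+\kappa_2+\nu/N=\kappa$.

**Lemma 6.** *If $|u|\le C$, then*
$$\bar{\mathcal L}\gamma_\kappa=4{\sum}^\kappa K(\kappa,\kappa_2)\,V_\nu(\gamma_{\kappa_1}\otimes\gamma_{\kappa_2})V_\nu^*-\Sigma_\gamma(\kappa)\gamma_\kappa-\gamma_\kappa\Sigma_\gamma(\kappa)^*+r_\kappa, \tag{8}$$
*where the trace norms satisfy $\sum_\kappa\|r_\kappa\|_1\lessapprox Y+\lambda$. If $\Phi=\sum_\kappa G_\kappa\gamma_\kappa$ with linear maps satisfying $\|G_\kappa A\|\le2\|A\|_1$, then*
$$\mathcal V\le CX+O^*(\lambda),\qquad X=\sum_\kappa{\sum}^\kappa K(\kappa,\kappa_2)\,n_\kappa n_{\kappa_1}n_{\kappa_2}. \tag{9}$$

*Proof.* For $k,k'$ in the same box,
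$$\mathcal L_1\big[a(k)\overline{a(k')}\big]=i\int\mathcal M\,a(k_1)a(k_2)a(-k')\,dk_2+\text{adjoint}. \tag{10}$$
Split this by the boxes of $k_1,k_2,-k'$, then apply $\mathcal R$ and $\mathcal L_1$. One factor is replaced by two. The projection $\Pi$ keeps the terms whose four boxes form two opposite pairs, represented by $\kappa'$ and $\kappa''$, say.

There are $O(1)$ such terms for each $(\kappa',\kappa'')$. In the variables $z$, each is built from $V_\nu$ and bounded multipliers. By (6) and (7), its trace norm is at most $Cc^{-1}n_{\kappa'}n_{\kappa''}$. The factors of $\mathcal M$ are $\frac12$-Hölder, and $\omega$ is Lipschitz. So freezing them at points within $O(1/N)$ of their arguments costs $O^*(N^{-1/2})=O^*(\lambda)$ in total.

Two kinds of triples in (10) are exceptional.

- If two of the three boxes are opposite, the third is within $O(1/N)$ of $0$. Then $|\mathcal M|\le C\lambda$, and these triples contribute $O^*(\lambda)$.
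- If none are opposite but two equal some $\beta$, the third is within $O(1/N)$ of $-2\beta$. The two unreplaced boxes represent the pairs, so each of $\kappa',\kappa''$ determines the other up to $O(1)$ choices. By Cauchy–Schwarz these triples contribute $O^*(Y)$.

The same bounds hold for the corresponding terms on the right of (8).

For all other triples $|q|^2=3$, so $\mathcal R$ acts as multiplication by $R$ after freezing. Let $P(k,k')=a(k)\overline{a(k')}$ if $k,k'$ share a box, and $P=0$ otherwise. Each new factor must pair with an unreplaced one. With frozen coefficients, this gives
$$\begin{aligned}\Pi\mathcal L_1[a(k_1)a(k_2)a(-k')]={}&-2i\mathcal M\int P(k_1,p)P(k_2,k'-p)\,dp\\&+2i\operatorname{sgn}(s_1)|\mathcal M|\int P(k_1+p,k')P(k_2,p)\,dp\\&+2i\operatorname{sgn}(s_2)|\mathcal M|\int P(k_2+p,k')P(k_1,p)\,dp.\end{aligned}$$
Multiply by $i\mathcal MR$, integrate in $k_2$, pass to the variables $z$, and add the adjoint. The first line gives the gain term of (8), since $2(R+\bar R)=4\operatorname{Re}R$. The other two give $-\Sigma_\gamma\gamma_\kappa-\gamma_\kappa\Sigma_\gamma^*$.

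For (9), Parseval's identity in the phases gives $\mathcal V=2c\sum_q|q|^2\|\Phi_{1,q}\|^2$, where $\Phi_{1,q}$ is the part of charge $q$. Pieces containing opposite boxes have total norm $O^*(\lambda)$. Every other charge determines its three boxes, has $3\le|q|^2\le9$, and comes from $O(1)$ pieces. Each of these has norm at most
$$C\big(|\mathcal M||R|+O^*(\lambda)\big)(n_\kappa n_{\kappa_1}n_{\kappa_2})^{1/2}.$$
Since $c|R|^2\le\operatorname{Re}R$, (9) follows. ∎

## 4. Technical lemmata

**Lemma 7.** *Let $\mathsf P(A,B)$ be $A\star B$, $T[A]B$ or $B\,T[A]$. Then*
$$\|\mathsf P\|_{op}\le2^d\|A\|_{op}\|B\|_{op},\qquad\|\mathsf P\|_{HS}\le2^d\min\big(\|A\|_{op}\|B\|_{HS},\ \|A\|_{HS}\|B\|_{op}\big).$$
*For trace-class $A$ and $B$, also $|\operatorname{tr}\mathsf P|\le\|A\|_{HS}\|B\|_{HS}$.*

*Proof.* Testing $A$ on plane waves shows that the Fourier transform of its kernel is bounded by $L^d\|A\|_{op}$. Hence that of $\rho[A]$ is bounded by $\|A\|_{op}$, and $\|T[A]\|_{op}\le\|A\|_{op}$. Moreover,
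$$\|\rho[A]\|_2\le L^{-d/2}\|A\|_{HS},\qquad\|\operatorname{Op}g\|_{HS}\le L^{d/2}\|g\|_2,\qquad\|\operatorname{Op}g\|_{op}\le\|g\|_1. \tag{11}$$
This settles the products with $T[A]$.

The operator bound for $A\star B$ follows from $\|V_\nu\|\le1$. Its kernel is $L^{-d}\sum_\nu(A*B)(v+L\nu,v'+L\nu)$, with convolution on $\mathbb R^{2d}$. Plancherel's theorem then gives the Hilbert–Schmidt bound. Its trace is $L^d\int\rho[A](\mho)\rho[B](-\mho)\,d\mho$, to which (11) applies. ∎

Let $\mathcal H$ be the Hilbert space completion of the trace class in the norm $(\|A\|_{HS}^2+|\operatorname{tr}A|^2)^{1/2}$. Thus the trace is carried as an extra coordinate. The products above are bounded on $\mathcal H$, and unitary conjugation is an isometry.

Since $\omega$ is odd,
$$K_\ell(k,k_2)=K_\ell(k_2,k)=K_\ell(k,k-k_2)=K_\ell(k-k_2,-k_2). \tag{12}$$
The kernel $\mathcal M^2|R_\ell|$ has the same symmetries.

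The polynomial
$$\mathsf p(\chi)=2(1-\chi^2)(4\chi^3-1)+(d-1)(2\chi-1)$$
is negative on $[-1,\frac12]$ and positive on $[2^{-1/2},1]$. So $Z=\{0\}\cup\{2y:\mathsf p(\cos y)=0\}$ is a finite symmetric subset of $\mathbb R/2\pi\mathbb Z$. Its nonzero points satisfy $\frac\pi2<|x|<\frac{2\pi}3$. Put
$$\mathsf d(k)=\tfrac1{2\pi}\operatorname{dist}(2\pi k^1,Z),\qquad\mathsf d_\ell=\mathsf d+\ell,\qquad w=\mathsf d_\ell^{-1/16}.$$
For $\ell\le\frac14$ we have $1\le w^2\le\mathsf d^{-1/8}$.

**Lemma 8 (Resonance estimate).** *For $d\ge4$ and $0<\ell\le\frac14$, with constants depending only on $d$,*
$$\int K_\ell\,\mathsf d(k_1)^{-1/8}\mathsf d(k_2)^{-1/8}\,dk_2\le C\log\frac3{\mathsf d_\ell(k)}, \tag{13}$$
$$\int\mathcal M^2|R_\ell|\,w(k_2)^2\,dk_2\le C\log(1/\ell)\,w(k). \tag{14}$$

*Proof.* Fix $k$ and $k_1^1$, and put $\chi_j=\cos4\pi k^j$. Then
$$2\Omega=A+\sum_{j\ge2}r_j\cos(4\pi k_1^j-\phi_j)$$
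for some shifts $\phi_j$, where
$$A=2(s^3-s_1^3-s_2^3)+s\sum_{j\ge2}(1-\chi_j)-(d-1)(s_1+s_2),\qquad r_j^2=\mu^2+2|s_1s_2|(1+\varsigma\chi_j).$$
Here $\mu=\big||s_1|-|s_2|\big|$ and $\varsigma=\operatorname{sgn}(s_1s_2)$. Let $r=\max_jr_j$, and let $I$ be the integral of $\operatorname{Re}R_\ell$ over $k_1^2,\dots,k_1^d$.

Write $R_\ell=\int_0^\infty e^{-t(\ell+i\Omega)}dt$. There are at least three transverse variables, and the Bessel function satisfies $|J_0(t)|\le C\langle t\rangle^{-1/2}$. Therefore
$$I\le C\int_0^\infty(tr)^{-1/2}\langle t\mu\rangle^{-1}dt=C(r\mu)^{-1/2}.$$
If $|A|\ge2(d-1)r$, then $|\Omega|\ge|A|/4$ and $I\le4/|A|$. So in all cases
$$I\le C\mu^{-1/2}(r+|A|)^{-1/2}. \tag{15}$$

Since $|s|\le|s_1|+|s_2|\le2|s_1s_2|^{1/2}+\mu$, we have $|s|(1+\varsigma\chi_j)\le4r$. Hence $\chi_j$ can be replaced by $-\varsigma$ in $A$, with error $O(r)$. Write $2\pi k_1^1=y+\eta$ and $2\pi k_2^1=y-\eta$ with $|\eta|\le\pi/2$. For given $k$ there are two values of $y$, and
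$$s=2\sin y\cos y,\qquad s_{1,2}=\sin y\cos\eta\pm\cos y\sin\eta .$$

*Case $\varsigma=1$.* Here $\mu=2|\cos y\sin\eta|$ and $A=2\sin y\,\mathsf p(\cos y)+O(r+\eta^2)$. Multiply the last identity by $\cos y$, and use $|\eta\cos y|\le C\mu\le Cr$. This gives
$$r+|A|\ge C^{-1}|s|\,\big(|\eta|+|\mathsf p(\cos y)|\big).$$
Also $\mu\ge C^{-1}|s\eta|$ and $\mathcal M^2\le|s|$.

*Case $\varsigma=-1$.* Here $\mu=2|\sin y\cos\eta|$ and $A=2s^3+O(r)$. Thus
$$r+|A|\ge C^{-1}|\sin y\cos^3y|\,\big(|\cos\eta|+\sin^2y\big).$$
Also $|s_1s_2|=\cos^2y-\cos^2\eta$, so $\mathcal M^2\le2|\sin y\cos^3y|$.

By (15), both cases give
$$\mathcal M^2I\le C\min\big\{\ell^{-1},\ \alpha^{-1/2}(\alpha+\beta)^{-1/2}\big\}, \tag{16}$$
where $(\alpha,\beta)$ is $(|\eta|,|\mathsf p(\cos y)|)$ or $(|\cos\eta|,\sin^2y)$, respectively. The zeros of $\beta$ in $y$ have order at most $5$ and satisfy $2y\in Z$. Hence $\beta\ge\mathsf d(k)^5/C$.

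There are finitely many points with $\alpha=\beta=0$. At these, the angles $y\pm\eta$ have modulus in $(\frac\pi4,\frac\pi3)$ in the first case, and modulus $\frac\pi2$ in the second. They avoid $Z$, so the weights in (13) are bounded nearby. There the $\eta$-integral of (16) is at most $C\log(3/\mathsf d_\ell(k))$.

Away from these points, (16) is at most $C\alpha^{-1/2}$. Hölder's inequality then bounds the weighted integral, because $\frac12+\frac18+\frac18<1$. This proves (13).

Finally, $|R_\ell|\le C\sum_{j\ge0,\ 2^j\ell\le1/4}\operatorname{Re}R_{2^j\ell}$, so (14) follows from (13). ∎

**Lemma 9 (Uniform lifespan).** *Theorem 3(a) holds. On $[0,T_*]$,*
$$\|\Gamma_\ell\|_{op}+L^{-d/2}\|\Gamma_\ell\|_{HS}\le4w,\qquad\|\Gamma_\ell\|_{\mathcal H}\le Cw,\qquad\|g_\ell\|_{L^1(d\mho)}+\|g_\ell\|_{L^2(d\mho)}\le4w .$$

*Proof.* By Lemma 7, (5) is an ordinary differential equation in $C(\mathbb T^d;\mathcal H)$. Write $\Sigma_\Gamma=\Sigma'+i\Sigma''$, according to the real and imaginary parts of $R_\ell$. Both parts are self-adjoint. The transport term and $\Sigma''$ combine into
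$$i[H,\Gamma],\qquad H=\nabla\omega\cdot v-\Sigma'' .$$
This term generates unitary conjugations, which preserve all our norms. By Duhamel's formula, $y=\|\Gamma\|_{op}+L^{-d/2}\|\Gamma\|_{HS}$ satisfies
$$y(\tau,k)\le2+C_d\int_0^\tau\!\!\int K_\ell\,(y_1y_2+yy_2)\,dk_2\,d\tau'. \tag{17}$$

Let $F=3(3/\mathsf d_\ell)^{b\tau}$ and $T_*=1/(16b)$, so that $3\le F\le4w$. By (13), for $b=b(d)$ large,
$$C_d\int K_\ell(F_1F_2+FF_2)\,dk_2\le bF\log(3/\mathsf d_\ell)=\partial_\tau F .$$
If $y\le F$ up to some time, then (17) gives $y\le F-1$. So $y\le F$ persists. Lemma 7 then gives $|\partial_\tau\operatorname{tr}\Gamma|\le C\partial_\tau F$. Hence the solution extends to $T_*$ with the stated bounds.

For (4), the quantity $y=\|g\|_{L^1}+\|g\|_{L^2}$ satisfies (17) by Young's inequality, and the same argument applies. ∎

## 5. Stability estimates

Take $\ell=3c$ and $\Gamma=\Gamma_{3c}$. For an $\mathcal H$-valued measure $\zeta$ on $\mathbb T^d$, set
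$$\|\zeta\|_*=\sup\Big\{\Big|\int\langle G,d\zeta\rangle\Big|:\ \|G(k)\|_{\mathcal H}\le w(k),\ \operatorname{Lip}G\le c^{-3}\Big\}.$$
The scale $c^{-3}$ is chosen because the kernels in (5) have Lipschitz constants $O(c^{-2})$, while $w\le c^{-1}$.

Let $\zeta(\tau)=\gamma(u_{\tau/\epsilon})-\Gamma(\tau,k)\,dk$ and $\delta=1/(32d)$. Let $\sigma$ be the minimum of $T_*/\epsilon$ and the first time $t$ at which
$$\|u_t\|_\infty\ge c^{-d-2},\qquad\text{or}\qquad Y\ge\lambda^{1/2},\qquad\text{or}\qquad\|\zeta(\epsilon t)\|_*\ge\lambda^\delta .$$

**Proposition 10.** *If $\theta$ is small, then $\mathbb P(\sigma<T_*/\epsilon)\to0$.*

*Proof.* Let $\bar n=n+\|\Gamma\|_{\mathcal H}\,dk$. Test the trace coordinate of $\zeta$, and use Lemma 9 and (13). Before time $\sigma$ this gives $|u|^2\le\bar n(\mathbb T^d)\le C$, and
$$\Xi:=\sup_{k,\pm}\int K(k,\pm k_2)\,w(k\mp k_2)\,\bar n(dk_2)\le C\log\frac1c+O^*(\lambda^\delta)\le C\log\frac1c. \tag{18}$$
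By Lemma 4(b), the first exit condition has probability $o(1)$. We treat the other two.

*Step 1: no box carries much mass.* Apply Lemma 5 to the $l^2$-valued polynomial $\Phi=(n_\kappa)_\kappa$. Then $\|\Phi\|^2=Y$ and $\mathcal L_0\Phi=0$.

From $2n_\kappa n_{\kappa_1}\le n_\kappa^2+n_{\kappa_1}^2$ and (12) we get $X\le C\Xi Y$. The commutator with $\Sigma''$ has trace zero. So Lemma 6 gives, before $\sigma$,
$$2\langle\Phi,\bar{\mathcal L}\Phi\rangle+\mathcal V\le C\Xi Y+O^*(Y^{3/2}+\lambda)\le C\log(1/c)\,Y+O^*(\lambda).$$
Initially $\mathbb EY\le CN^{-d}$. Apply Itô's formula to $\|\tilde\Phi\|^2$, and then Gronwall's inequality. This yields
$$\mathbb EY(u_\sigma)\lessapprox e^{C\log(1/c)}\lambda\lessapprox\lambda .$$
Thus the second exit condition has probability $O^*(\lambda^{1/2})$.

*Step 2: consistency.* With $\gamma$ evaluated at time $\tau/\epsilon$, put
$$\mathcal E(\tau)=\gamma(\tau)-\Gamma(0)\,dk-\int_0^\tau\mathcal Q(\gamma)\,d\tau'.$$
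Let $J=\lceil\lambda^{-1/(8d)}\rceil$. For $m\in\mathbb Z^d$ with $|m|_\infty\le J$, apply Lemmas 5 and 6 to $\Phi=\sum_\kappa e^{-2\pi im\cdot\kappa}\gamma_\kappa\in\mathcal H$. The Fourier coefficient $\hat{\mathcal E}(m)$ has the following contributions.

- The initial error is $O^*(N^{-d/2}+J/N)$ in mean, since distinct pairs of boxes are independent.
- Replacing $\epsilon^{-1}\mathcal L_0\gamma_\kappa$ by $i[\nabla\omega(\kappa)\cdot v,\gamma_\kappa]$ costs $O(\epsilon)$.
- Moving the gain in (8) from $\kappa$ to $\kappa_1+\kappa_2$ costs $O^*(J/N)$.
- The correctors and remainders contribute $O^*(\lambda^{1/2})$.
- Since $\mathcal V\lessapprox\lambda^{1/2}$, Doob's inequality bounds the supremum of the martingale by $O^*(\lambda^{1/4})$ in mean.

The supremum over $\tau\le\epsilon\sigma$ of the total variation of $\mathcal E$ is $O^*(1)$ in mean. Each test function $G$ is uniformly within $Cc^{-3}J^{-1/2}$ of its Fejér mean of order $J$. Therefore
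$$\mathbb E\sup_{\tau\le\epsilon\sigma}\|\mathcal E\|_*\lessapprox J^{-1/2}+J^d\lambda^{1/4}\lessapprox\lambda^{2\delta}. \tag{19}$$

*Step 3: stability.* We have $\mathcal Q(\gamma)-\mathcal Q(\Gamma)=\mathcal B\zeta$, where
$$\mathcal B\xi=i[H,\xi]+\mathcal G(\xi,\gamma+\Gamma)-(\Sigma'_\gamma\xi+\xi\Sigma'_\gamma)-(\Sigma_\xi\Gamma+\Gamma\Sigma_\xi^*),\qquad H=\nabla\omega\cdot v-\Sigma''_\gamma .$$
Transpose each of the last three terms onto a test function $G$. Lemma 7 and (12) give the following bounds for the resulting function, up to a factor $C$.

| Term | Pointwise bound | Lipschitz bound |
|---|---|---|
| $\mathcal G(\xi,\gamma+\Gamma)$ | $\int K(k_1,-k_2)\,w(k_1+k_2)\,\bar n(dk_2)\le\Xi$ | $c^{-3}\Xi+c^{-2}\sup w$ |
| $\Sigma'_\gamma\xi+\xi\Sigma'_\gamma$ | $\Xi\,w(k)$ | $c^{-3}\Xi+c^{-2}\sup w$ |
| $\Sigma_\xi\Gamma+\Gamma\Sigma_\xi^*$ | $\int\mathcal M^2\lvert R\rvert\,w(k)^2\,dk$ | $c^{-2}\int w^2$ |

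In the Lipschitz bounds, differences fall only on $G$ or on the kernel. So no regularity of $\gamma$ or $\Gamma$ is needed. By (14), the last pointwise bound is at most $C\log(1/c)\,w(k_2)$. With (18), these three terms have norm at most $C\log(1/c)$ for $\|\cdot\|_*$.

For the first term, $\|H\|_{op}\le C/c$ and $\operatorname{Lip}H\le Cc^{-2}$. Conjugating $G$ by $e^{itH(k)}$ preserves its pointwise norm. The conjugated function has Lipschitz constant at most $c^{-3}(1+Ct)$. Consequently $\|\mathcal B\|\lessapprox1$, and
$$\|1+t\mathcal B\|\le1+Ct\log(1/c)+o(t)\qquad(t\downarrow0).$$

The measure $\xi=\zeta-\mathcal E$ solves $\partial_\tau\xi=\mathcal B\xi+\mathcal B\mathcal E$ with $\xi(0)=0$. Gronwall's inequality loses only a factor $c^{-C}$. So (19) gives $\mathbb E\sup_{\tau\le\epsilon\sigma}\|\zeta\|_*\lessapprox\lambda^{2\delta}$. The third exit condition therefore has probability $O^*(\lambda^\delta)$. ∎

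## 6. The proof of the main theorems

### 6.1. Proof of Theorem 2

Fix $\lambda$ and a bounded time interval. By (3) and Parseval's identity, the covariance operator of $u_0$ on $l^2(\Lambda)$ is at most $h^d\epsilon^{-d}$. Conditionally on the noise, $U_tu_0$ is Gaussian with the same bound. Since $\Lambda$ has $h^{-d}$ sites,
$$\mathbb E\|U_tu_0\|_4^4\le3h^d\epsilon^{-2d},\qquad\|\operatorname{Cov}(U_tu_0)\|_{HS}^2\le h^d\epsilon^{-2d}. \tag{20}$$
Moreover, $\epsilon^d\|u_0\|_2^2$ has mean at most $1$ and variance at most $2h^d$.

By (2), the difference $\Delta_t=u_t-U_tu_0$ satisfies
$$\|\Delta_t\|_2\le C\lambda\int_0^t\big(\|U_ru_0\|_4^2+\|\Delta_r\|_2^2\big)\,dr .$$
By (20) and a continuity argument, $\sup_t\|\Delta_t\|_2\to0$ in probability as $D\to\infty$. Hence $\mathbb P(E_t)\to1$. By uniform integrability,
$$\big\|\mathbb E[1_{E_t}u_t\otimes u_t]-\operatorname{Cov}(U_tu_0)\big\|_{HS}\to0 .$$
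With (20), this gives $\hat W_\epsilon\to0$ in $L^2$, uniformly on the interval.

In particular the limiting datum is zero, and $f_\ell^o=0$ solves the broadened equation. At fixed $\lambda$, the ladder sum has finitely many terms. Each integrates a product of initial covariances against a bounded kernel. Its $L^1$ norm is at most a constant times a positive power of $\iint|\mathbb E\,a(k)\overline{a(k')}|\,dk\,dk'$. This tends to zero by (20). So $f_\ell=0$, and statements 1–3 follow. ∎

### 6.2. Proof of Theorem 3

Part (a) is Lemma 9.

*Proof of (b).* First let $\Lambda=\mathbb Z^d$ and $t=\tau/\epsilon$. The quadratic form $W_\varphi$ is bounded with respect to $|\cdot|$, and
$$\Pi W_\varphi=\langle\rho[\gamma],\varphi\rangle+O(\epsilon)|u|^2 .$$
On $\{\sigma=T_*/\epsilon\}$ the event $E_t$ holds, and this expression equals $\langle\rho[\Gamma(\tau)],\varphi\rangle+O(\lambda^\delta)$. The complementary event contributes $o(1)$ by Proposition 10.

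It remains to treat $F=W_\varphi-\Pi W_\varphi$. Apply Itô's formula to $r\mapsto(e^{(t-r)\mathcal L_0}F)(u_r)$, up to time $t\wedge\sigma$.

- The initial expectation vanishes, because the law of $u_0$ is phase invariant.
- The drift $\lambda\mathcal L_1e^{(t-r)\mathcal L_0}F$ has integral $O^*(\lambda)$, by Section 3.2.
- On $\{\sigma<T_*/\epsilon\}$, the final value is $O(1+|u_0|^2)$, so it contributes $o(1)$.

Hence $\mathbb E[1_{E_t}F(u_t)]\to0$, uniformly in $\tau$.

We now compare with finite $D$, at fixed $\lambda$. Extend fields on $\Lambda$ by zero. The initial covariances $\mathbb E\,u_0(x)u_0(y)$ and their traces converge, being Riemann sums of piecewise continuous functions. So the data converge in law in $l^2(\mathbb Z^d)$. By Skorokhod's theorem we may assume that they converge almost surely.

The multipliers in (2) are uniformly bounded. They converge strongly, because their matrix entries and the norms of their columns are convergent Riemann sums. By Gronwall's inequality in (2), the solutions converge in $l^2$, uniformly on $[0,T_*/\epsilon]$, on the event $\{\sigma=T_*/\epsilon\}$. The forms $W_\varphi$ are uniformly bounded and converge weakly. The complementary event contributes a bounded multiple of its probability, thanks to the cutoff. This proves (b).

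*Proof of (c).* For $g,g'\in L^1\cap L^2$ and each product of Lemma 7, we claim that
$$L^{-d/2}\big\|\mathsf P(\operatorname{Op}g,\operatorname{Op}g')-\operatorname{Op}(g*g')\big\|_{HS}\to0\qquad(L\to\infty). \tag{21}$$
Suppose first that $g,g'$ are bounded and compactly supported. Both kernels are then bounded and supported in $|v-v'|=O(1)$. They differ by $O(1/L)$ outside a boundary layer of width $O(1)$, which gives (21). By (11), Lemma 7 and density, (21) holds uniformly on compact subsets of $L^1\cap L^2$.

The map $\operatorname{Op}$ intertwines the two transport terms exactly. So $\operatorname{Op}g_\ell$ solves (5) up to an error that is $o(1)$ in the norm $\sup_kL^{-d/2}\|\cdot\|_{HS}$. At fixed $\ell$, Lemma 9 bounds the operator norms of $\Gamma_\ell$ and $\operatorname{Op}g_\ell$ uniformly in $L$. By Lemma 7 and Gronwall's inequality, their difference is $o(1)$ in the same norm. Conclude by (11) and the identity
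$$\rho[\operatorname{Op}g]=g\prod_j(1-|\mho^j|/L)_+ .$$

*Proof of (d).* Take $f_0=\phi(x)\psi(k^1)$, where $\phi$ is a small centered Gaussian. Let $\psi\ge0$ be smooth, even, supported in $|k^1|<\frac15$, and positive at $\frac18$. The initial Wigner distribution tends to
$$g_0=\phi_L\psi,\qquad\phi_L=\hat\phi\prod_j(1-|\mho^j|/L)_+ .$$
Let $\varphi\ge0$ be nonzero and supported where $\mho\in(-2L,2L)^d\setminus[-L,L]^d$ and $k$ is near $(\frac14,0,\dots,0)$. Every function $\rho[A]$ vanishes outside $[-L,L]^d$. Hence $\langle\hat W_\epsilon,\varphi\rangle\to0$ by (b).

Let $g$ solve (4) with datum $g_0$. The proof of Lemma 9 applies. It gives $\|g\|_{L^1}\le4w$ and $\|g(\tau)-g_0\|_{L^1}\le C\tau w^2$. On the support of $\varphi$ we have $\psi=0$ and $\mathsf d\ge1/C$. By (13), uniformly in $\ell$,
$$\langle g(\tau),\varphi\rangle=4\tau\iint\varphi\,(\phi_L*\phi_L)\Big(\int K_\ell\,\psi_1\psi_2\,dk_2\Big)d\mho\,dk+O(\tau^2).$$

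The function $\phi_L*\phi_L$ is positive on $(-2L,2L)^d$. Let $k_2^1$ be near $\frac18$, and let $k_2^3,\dots,k_2^d$ be near $0$. Then $\Omega$ is close to
$$1-\sqrt2\,\big(\tfrac12+\sin^22\pi k_2^2\big),$$
which changes sign as the coordinate $k_2^2$ varies. Since $\Omega$ is Lipschitz, the set $\{|\Omega|\le\ell\}$ meets this region in measure at least $\ell/C$. So the inner integral is bounded below uniformly in $\ell$, and a small $\tau$ proves (d).

The broadening kernel of [HRST] is at most $C\operatorname{Re}R_\ell$, and at least $1/(C\ell)$ on $\{|\Omega|\le\ell\}$. These are the only properties used, so (d) holds for it too. ∎
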